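\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}\newcommand{\A}{\mathbf A}\newcommand{\Sy}{\mathbf S}
\newcommand{\G}{\mathbf G}\newcommand{\LL}{\mathcal L}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\Gal}{\mathrm{Gal}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\title{Norm forms, cyclic covers and the Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In what follows $K$ is a field finitely generated over $\Q$, $p$ is an odd prime, and $L/K$ is an extension of degree $m\ge5$ whose normal closure has Galois group $\Sy_m$ or $\A_m$. Any $K$-linearly independent elements $\alpha_0,\dots,\alpha_n$ of $L$ define the affine variety
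$$y^p=\mathrm N_{L/K}(\alpha_0+x_1\alpha_1+\dots+x_n\alpha_n).$$
Let $X$ be the normalization of $\PP^n$ in its function field. Geometrically $X$ is a cyclic cover of $\PP^n$ branched along hyperplanes in general position. For fixed $L$ these varieties are Zariski dense in the moduli space of such covers.

We prove the $p$-adic Tate conjecture for \emph{every} such $X$, except in at most one dimension $n$ for given $m$ and $p$. In fact the only Tate classes are the obvious ones. For $n\ge2$ and $m\ge16n$ we show that there are only two possibilities for the derived monodromy group on an eigenspace of the middle cohomology. This gives the Tate conjecture for $X\times X$ in both cases, and for all powers of $X$ in the case of the larger group. Over a number field these last results hold for all primes $\ell$.

The underlying problem is to decide which rational fibres of a family acquire extra Tate classes. Hilbert's irreducibility theorem confines them to a thin set \cite{SerreR,Ter85}; see also \cite{MP}. For a base of dimension one there is the finiteness theorem of Cadoret and Tamagawa \cite{CT}. For bases of higher dimension it is not known in general that these fibres fail to be Zariski dense. The monodromy of universal families of cyclic covers branched along hyperplanes was studied in \cite{SXZ,Xu}; such results concern the generic fibre. Theorems about every fibre are due, for $n=1$, to Zarhin \cite{Z1,Z2} and to Xue and Zarhin \cite{XZ}. For $n\ge2$ the cohomology of $X$ does not in general come from abelian varieties, and we know of no earlier theorem that covers all these $X$.

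The proof identifies the middle cohomology modulo $p$ with an exterior power of the heart of the permutation module. We then determine the Zariski closure of a compact $p$-adic group with this reduction. The passage from a residual representation to the Zariski closure, and the use made there of the theorems of Feit--Tits and Wagner, are techniques of \cite{Z2}. That paper needs the residual representation to have the least possible degree, which fails for exterior powers. We use instead the weights of an elementary abelian $2$-subgroup.

\section{Cyclic covers and $\ell$-adic monodromy groups}

Let $\sigma_1,\dots,\sigma_m$ be the $K$-embeddings of $L$ into $\bar K$. Put
$$f_0=x_0,\qquad f_i=\sum_{j=0}^n\sigma_i(\alpha_j)x_j\quad(1\le i\le m).$$
The cover $X\to\PP^n$ is branched along the hyperplanes $f_i=0$ for $i\in\mathcal I$, where $\mathcal I=\{1,\dots,m\}$ if $p\mid m$ and $\mathcal I=\{0,\dots,m\}$ otherwise. Put
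$$d=|\mathcal I|-2,\qquad N=\binom dn,$$
and assume that $1\le n<d$.

Fix a primitive $p$th root of unity $\zeta\in\bar K$, a prime $\ell$, and an embedding of $\Q(\zeta)$ into $\bar\Q_\ell$. For $k\in(\Z/p)^*$ let $V_k\subset H^n(X_{\bar K},\bar\Q_\ell)$ be the subspace on which $y\mapsto\zeta y$ acts by $\zeta^{-k}$. By Lemma \ref{geom} below, $X_{\bar K}$ is the quotient of a smooth projective variety by a finite group, and
$$H^*(X_{\bar K},\bar\Q_\ell)=H^*(\PP^n_{\bar K},\bar\Q_\ell)\oplus V,\qquad V=\bigoplus_kV_k,\qquad\dim V_k=N.$$
In particular $X$ and its powers have cycle classes and satisfy Poincar\'e duality. A \emph{Tate class} is an element of some $H^{2i}(i)$ fixed by an open subgroup of $\Gal(K)=\Gal(\bar K/K)$. The Tate conjecture says that every Tate class is a linear combination of classes of algebraic cycles.

The cup product puts $V_k$ and $V_{-k}$ in duality. Let $\G$ be the group of automorphisms $g$ of $V$ that preserve each $V_k$ and multiply the cup product by a scalar $c(g)$. Thus
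$$\G\cong\GL_N^{(p-1)/2}\times\GL_1.$$
Let $G_\ell\subset\G$ be the identity component of the Zariski closure of the image of $\Gal(K)$. Let $H_k$ be the derived group of the image of $G_\ell$ in $\GL(V_k)$. We call $\ell$ \emph{admissible} if $\ell=p$ or if $K$ is a number field.

\begin{thm}\label{A}
Suppose that $2n\ne d$ and $\ell=p$. Then each $V_k$ is an irreducible representation of $\Gal(K(\zeta))$, and every Tate class on $X$ comes from $\PP^n$. In particular the $p$-adic Tate conjecture holds for $X$, and if $n=2$ then $X_{\bar K}$ has Picard number one.
\end{thm}

\begin{thm}\label{B}
Suppose that $n\ge2$ and $m\ge16n$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $G_\ell=\G$ for all admissible $\ell$.
\item[(ii)] For all admissible $\ell$ and all $k$, the group $H_k$ is the image of $\SL_d$ in the $n$th exterior power of its standard representation.
\end{enumerate}
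In both cases $\Gal(K)$ acts semisimply on $H^*(X_{\bar K},\bar\Q_\ell)$ for all admissible $\ell$.
\end{thm}

\begin{thm}\label{C}
Suppose that $n\ge2$, $m\ge16n$ and $\ell$ is admissible. Then the $\ell$-adic Tate conjecture holds for $X$ and for $X\times X$. In case {\rm(i)} it holds for all powers of $X$.
\end{thm}

\begin{thm}\label{D}
Suppose that $n\ge2$ and $m\ge16n$.
\begin{enumerate}
\item[(a)] If $L=K(\theta)$ and $\alpha_j=\theta^{n-j}$, then case {\rm(ii)} holds.
\item[(b)] Let $K$ be a number field and $p\nmid n+1$. Let $v\nmid p$ be a finite place of a number field that contains $\zeta$ and all $\sigma_i(L)$. Suppose that the matrix of the forms $f_i$ $(i\in\mathcal I)$ is $v$-integral and that all its maximal minors but one are units. Suppose that the remaining minor does not involve $f_0$ and has valuation prime to $p$. Then case {\rm(i)} holds.
\end{enumerate}
\end{thm}

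\begin{rem}
If $p\nmid n+1$, the hypothesis of (b) can be met for every number field $L$ as above. Take a large prime that splits completely and use weak approximation, noting that the maximal minors are distinct irreducible polynomials in the matrix entries.

In case (i), Lemma \ref{HT} shows that a Hodge--Tate cocharacter has weights other than $0,\pm1$ on the Lie algebra of $G_p$. So $V$ does not lie in the tensor category generated by the cohomology of abelian varieties.

We do not determine exactly which $X$ fall under (ii). For those $X$ we make no claim about the third and higher powers.
\end{rem}

Theorems \ref{A}, \ref{B} and \ref{D} are proved in Section \ref{proofs}, and Theorem \ref{C} in Section \ref{tate}.

\section{Group theory}

Let $D$ be the heart of the permutation module $\F_p^m$ of $\Sy_m$. It is the module of vectors with sum zero, divided by the constants if $p\mid m$. Its dimension is $d$. We use the same letter after extending scalars to $\bar\F_p$.

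\begin{rem}\label{known}
We need the following known results.
\begin{enumerate}
\item[(a)] The $\Sy_m$-modules $\Lambda^nD$, $0\le n\le d$, are absolutely irreducible and pairwise non-isomorphic \cite{Peel}. Since $\Lambda^nD\otimes\mathrm{sgn}\cong\Lambda^{d-n}D$, the $\A_m$-module $\Lambda^nD$ is absolutely irreducible if $2n\ne d$.
\item[(b)] For $m\ge9$, a nontrivial linear representation of $\A_m$ over $\bar\F_p$ has degree at least $d$ \cite{W1}.
\item[(c)] For $m\ge9$, a projective representation of $\A_m$ over $\bar\F_p$ that does not lift to a linear one has degree divisible by $2^{\lfloor(m-s-1)/2\rfloor}$. Here $s$ is the number of nonzero binary digits of $m$ \cite{W2}.
\item[(d)] If $m\ge9$ and a finite subgroup of $\PGL_u(\bar\F_p)$ has $\A_m$ as a quotient, then $\A_m$ has a nontrivial projective representation over $\bar\F_p$ of degree at most $u$ \cite{FT}.
\item[(e)] Let $m\ge10$ and $n\le m/2$. A proper subgroup of $\A_m$ of index less than $\binom mn$ stabilizes a nonempty set of fewer than $n$ letters, unless $m$ is even and the index is $\frac12\binom m{m/2}$ \cite[Theorem 5.2A]{DM}.
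\end{enumerate}
\end{rem}

In the rest of this section and in the next, $n\ge2$ and $m\ge16n$. The entropy bound for binomial coefficients gives
\begin{equation}\label{size}
N<\binom mn<2^{0.34m}.
\end{equation}
We have $m\ge32$ and $s\le\log_2(m+1)$, so the power of $2$ in (c) exceeds $N$. As $\A_m$ is perfect, \emph{every homomorphism $\A_m\to\PGL_u(\bar\F_p)$ with $u\le N$ lifts to $\SL_u(\bar\F_p)$.}

Put $b=6n+1$ and choose $b$ disjoint pairs of letters. At least $4n-2$ letters are left over. The transpositions of the pairs generate a group $(\Z/2)^b$; let $B$ be its intersection with $\A_m$. A set $J\subset\{1,\dots,b\}$ defines a character $\varepsilon_J$ of $B$, the product of the sign characters of the pairs in $J$. Two different sets give the same character exactly when they are complementary. So every character is $\varepsilon_J$ for a unique $J$ with $|J|\le3n$, and we call this $|J|$ its \emph{size}.

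The group $\Sy_b$ that permutes the pairs lies in $\A_m$ and normalizes $B$. Hence the multiset of characters of $B$ in any $\A_m$-module is $\Sy_b$-invariant. In $D$ each $\varepsilon_{\{i\}}$ occurs once, and the trivial character occurs $d-b$ times. Therefore
\begin{equation}\label{mult}
\text{for $|J|\le3n$, the multiplicity of $\varepsilon_J$ in $\Lambda^nD$ is }\binom{d-b}{n-|J|}.
\end{equation}
Characters of size greater than $n$ do not occur, and those of size $n$ occur once. Fix a set $I$ with $|I|=n$, and let $\Sigma\cong\Sy_n\times\Sy_{b-n}$ be its stabilizer in $\Sy_b$.

\begin{lem}\label{simple}
The $\bar\F_p[\A_m]$-module $\Lambda^nD$ is primitive, and it is not a tensor product of two modules of dimension greater than one.
\end{lem}

\begin{proof}
Suppose it is imprimitive. The stabilizer of a block has index at most $N$. By \eqref{size} and Remark \ref{known}(e), we may merge blocks to get a decomposition $\bigoplus M_\Delta$. It is indexed equivariantly by the sets $\Delta$ of $j$ letters, where $0<j<n$.

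The line on which $B$ acts by $\varepsilon_I$ lies in $\bigoplus_{\Delta\in O}M_\Delta$ for a single $B$-orbit $O$. This orbit is stable under $\Sigma$ and under the even permutations of the leftover letters. The set of pairs met by $\Delta$ and the set of leftover letters in $\Delta$ are the same for all $\Delta\in O$. So $\Delta$ meets all or none of the pairs in $I$, meets all or none of the other pairs, and contains all or none of the leftover letters. As $|\Delta|<n$, it is empty, a contradiction.

Now suppose that $\Lambda^nD=U_1\otimes U_2$ with $\dim U_i>1$. Both factors are irreducible, hence faithful. There is a unique pair of characters, occurring in $U_1$ and $U_2$ respectively, with product $\varepsilon_I$. Both are fixed by $\Sigma$, so each is $1$ or $\varepsilon_I$. Say $\varepsilon_I$ occurs in $U_1$. Some $\varepsilon_J$ with $0<|J|\le3n$ occurs in $U_2$, and we may take $J$ disjoint from $I$. The size of $\varepsilon_I\varepsilon_J$ is then $\min(n+|J|,\,b-n-|J|)>n$. This contradicts \eqref{mult}.
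\end{proof}

\begin{lem}\label{typeA}
Let $W$ be a nontrivial irreducible representation of $\SL_u$ in characteristic zero. Let $\bar W$ be a rational representation of $\SL_u$ over $\bar\F_p$ with the same weights and multiplicities. Suppose that $\bar W$ restricts to $\Lambda^nD$ under a homomorphism $\A_m\to\SL_u(\bar\F_p)$. Then, up to duality, either $W$ is the standard representation, or $u=d$ and $W$ is its $n$th exterior power.
\end{lem}

\begin{proof}
Diagonalize $B$ in $\SL_u(\bar\F_p)$, and let it act on the $x$th basis vector by $\varepsilon_{J_x}$, where $|J_x|\le3n$. A weight $\nu\in\Z^u/\Z(1,\dots,1)$ restricts to the character $\prod_x\varepsilon_{J_x}^{\nu_x}$. Put $j=\max_x|J_x|\ge1$. Every set of $j$ indices occurs among the $J_x$ with the same multiplicity $e\ge1$.

{\bf Step 1.} We have $j\le n$. Indeed, every root is a difference of two weights of $W$, so every $\varepsilon_{J_x}\varepsilon_{J_y}$ has size at most $2n$. If $j>n$, there are two $j$-sets whose symmetric difference has $2n+2$ elements, which is impossible.

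{\bf Step 2.} Let $\nu$ be the unique weight of $W$ that restricts to $\varepsilon_I$. Suppose that $\nu_x-\nu_y\ge2$. Subtracting twice the corresponding root from $\nu$ gives another weight with the same restriction, a contradiction. So $\nu$ is the indicator function of a set $\Omega\subset\{1,\dots,u\}$. This set is nonempty and proper, because $\varepsilon_I\ne1$. By Weyl invariance, the indicator function of any set of cardinality $|\Omega|$ is a weight.

Let $g\in\Sigma$. By the uniqueness of $\nu$, every permutation $\tilde g$ of the basis with $J_{\tilde gx}=gJ_x$ preserves $\Omega$. Hence whether $x$ lies in $\Omega$ depends only on the $\Sigma$-orbit of $J_x$.

Call $x$ \emph{remote} if $|J_x|=j$ and $J_x\cap I=\emptyset$. Duality replaces $\Omega$ by its complement and does not change the restrictions of the weights to $B$. So we may assume that no remote index lies in $\Omega$.

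{\bf Step 3.} Take $x\in\Omega$ and exchange it for a remote $y$ with $J_y\cap J_x=\emptyset$. The new weight restricts to $\varepsilon_J$ with $|J|=|I\triangle J_x|+j\le3n$. By \eqref{mult} this number is at most $n$, which forces $J_x\subset I$ and $|J_x|=j$. So $\Omega$ consists of all such $x$, and $|\Omega|=e\binom nj$.

Suppose that $j|\Omega|>n$, and put $t=\lfloor n/j\rfloor+1$. Then $t\le|\Omega|$ and $n<tj\le2n$. Exchange $t$ elements of $\Omega$ for remote indices with pairwise disjoint sets. The resulting character has size between $tj$ and $n+tj\le3n$, contrary to \eqref{mult}. Hence $ej\binom nj\le n$. This means that $e=1$ and that $j=n$ or $j=1$.

{\bf Step 4.} Let $j=n$. Then $|\Omega|=1$. Every dominant weight strictly above $(1,0,\dots,0)$ dominates $(1,1,0,\dots,0,-1)$. So if $W$ is not the standard representation, all permutations of this vector are weights. Placing its nonzero entries on three disjoint $n$-sets gives a character of size $3n$, which is impossible.

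Let $j=1$. Then $|\Omega|=n$, and $B$ acts trivially on exactly $u-b$ basis vectors. A given character of size $n-1$ is therefore the restriction of at least $u-b$ weights. By \eqref{mult} we get $u\le d$, and by Remark \ref{known}(b) we get $u=d$. The Weyl orbit of $\nu$ now has $\binom dn=\dim W$ elements. So $W$ is the $n$th exterior power.
\end{proof}

\section{$p$-adic representations}

\begin{thm}\label{lift}
Let $n\ge2$ and $m\ge16n$. Let $W$ be a vector space over a finite extension $F$ of $\Q_p$, and let $\Gamma\subset\GL(W)$ be a compact group. Suppose that $\Gamma$ preserves a lattice and acts on its reduction through a surjection $\Gamma\to\A_m$, by the representation $\Lambda^nD$.

Let $G$ be the identity component of the Zariski closure of $\Gamma$ over $\bar F$. Suppose that $G$ has a cocharacter whose multiset of weights on $W$ is not symmetric about its mean. Then the derived group $H$ of $G$ is either $\SL(W)$ or the image of $\SL_d$ in its $n$th exterior power.
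\end{thm}

\begin{proof}
We enlarge $F$ whenever convenient. By Remark \ref{known}(a) the reduction is absolutely irreducible. Hence $W$ is absolutely irreducible, $G$ is reductive, and all $\Gamma$-stable lattices are homothetic.

We shall use the following fact. After a finite extension of $F$, a compact subgroup of $\PGL_u(F)$ is conjugate into $\PGL_u(O_F)$. Indeed, adjoin the $u$th roots of all elements of $F$. The group then lifts to a compact subgroup of $\SL_u$, which preserves a lattice.

{\bf Step 1.} The group $\Gamma$ permutes the $G$-isotypic components of $W$ transitively. Choose a lattice in one component that is preserved by the stabilizer of that component. The sum of its translates is a $\Gamma$-stable lattice. If there were several components, its reduction would be imprimitive, contrary to Lemma \ref{simple}.

So $W$ is isotypic, and the centre of $G$ acts by scalars. The hypothesis on the cocharacter now shows that the $H$-module $W$ is not self-dual. In particular $H\ne1$.

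{\bf Step 2.} Write $W=W_0\otimes W_1\otimes\dots\otimes W_r$. Here $W_0$ is the multiplicity space, and $W_1,\dots,W_r$ are nontrivial irreducible representations of the simple factors of the simply connected cover of $H$. By \eqref{size} we have $r<m$. The outer automorphism group of $H$ embeds in $\Sy_3\wr\Sy_r$, so it has no subquotient $\A_m$. The open normal subgroup of $\Gamma$ that acts on $H$ by inner automorphisms therefore maps onto $\A_m$. Replace $\Gamma$ by this subgroup. It acts projectively on each $W_i$.

Suppose that at least two of the $W_i$ have dimension greater than one. Group the factors as $W=U_1\otimes U_2$ with $\dim U_i>1$, and choose lattices in the $U_i$ that are stable up to scalars. Their tensor product is stable up to scalars, and hence stable, since $\Gamma$ is compact. On reduction, the action of $\Gamma$ factors through the injective map
$$\PGL(\bar U_1)\times\PGL(\bar U_2)\to\PGL(\Lambda^nD).$$
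So the $\bar U_i$ are projective representations of $\A_m$ of degree at most $N$, and they lift to linear ones. As $\A_m$ is perfect, $\Lambda^nD\cong\bar U_1\otimes\bar U_2$. This contradicts Lemma \ref{simple}.

Thus $H$ is almost simple and acts irreducibly. Since $W$ is not self-dual, $H$ has type $A$, type $D_h$ with $h\ge5$ odd, or type $E_6$.

{\bf Step 3.} In type $D_h$, all coordinates of the highest weight of $W$ are nonzero, because $W$ is not self-dual. Hence $2^{h-1}\le N$, and \eqref{size} gives $2h<d$. Also $27<d$. So in types $D_h$ and $E_6$ the adjoint group of $H$ embeds in $\PGL_u$ for some $u<d$.

Conjugate the image of $\Gamma$ into $\PGL_u(O_F)$ and reduce. The kernel of the resulting map $\Gamma\to\PGL_u(\bar\F_p)$ is an extension of a pro-$p$ group by a group of scalars. So the image has $\A_m$ as a quotient. By Remark \ref{known}(d), $\A_m$ has a nontrivial projective representation of degree less than $d$. It lifts to a linear one, contrary to Remark \ref{known}(b).

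{\bf Step 4.} So $H$ is a quotient of $\SL_u$, where $u\le N$. Conjugate the image of $\Gamma$ in $\PGL_u(F)$ into $\PGL_u(O_F)$. Choose a lattice in $W$ that is a representation of the group scheme $\SL_u$ over $O_F$. As in Step 2 it is $\Gamma$-stable, so its reduction $\bar W$ is $\Lambda^nD$.

The map $\PGL_u(\bar\F_p)\to\PGL(\bar W)$ is nontrivial and hence injective. It follows that $\Gamma\to\PGL_u(\bar\F_p)$ factors through $\A_m$. Lift it to $\A_m\to\SL_u(\bar\F_p)$. Since $\A_m$ is perfect, $\bar W$ restricts to $\Lambda^nD$ under this lift. Lemma \ref{typeA} finishes the proof.
\end{proof}

\section{Cohomology of cyclic covers}

We return to arbitrary $m\ge5$ and $1\le n<d$. Let $U\subset\PP^n$ be the complement of the branch locus, and let $\jmath$ denote its inclusion. Cohomology is always taken over $\bar K$.

\begin{lem}\label{geom}
Any $n+1$ of the forms $f_i$ $(i\in\mathcal I)$ are linearly independent. The variety $X_{\bar K}$ is the quotient of a smooth projective variety by a finite group. Its cohomology is the direct sum of $H^*(\PP^n)$ and the $V_k$, and $\dim V_k=N$.
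\end{lem}

\begin{proof}
The matrix $(\sigma_i(\alpha_j))$ has rank $n+1$, so some $n+1$ of $f_1,\dots,f_m$ are independent. The Galois group is transitive on the sets of $n+1$ indices, so any $n+1$ of them are. Applying the same argument to $\alpha_1,\dots,\alpha_n$ handles the sets that contain $f_0$.

Embed $\PP^n$ in $\PP^{d+1}$ by the $f_i$, and let $Y$ be its inverse image under the map that raises the coordinates to the $p$th power. By general position $Y$ is smooth. The variety $X_{\bar K}$ is its quotient by a subgroup of $\mu_p^{d+2}$.

The direct image of $\bar\Q_\ell$ under $X\to\PP^n$ is $\bar\Q_\ell\oplus\bigoplus_k\jmath_!\LL_k$, where the $\LL_k$ are Kummer sheaves of rank one on $U$. Each $\LL_k$ has nontrivial monodromy around every component of the normal crossings divisor $\PP^n\setminus U$. Hence $H^*_c(U,\LL_k)=H^*(U,\LL_k)$. As $U$ is affine, this cohomology is concentrated in degree $n$. The Euler characteristic of $U$ is
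$$\sum_{i\le n}(-1)^i\binom{d+1}i=(-1)^nN.\qedhere$$
\end{proof}

\begin{lem}\label{red}
Let $\ell=p$. The representation $V_k$ of $\Gal(K(\zeta))$ has a stable lattice over $O=\Z_p[\zeta]$ whose reduction modulo $\lambda=1-\zeta$ is $\Lambda^nD$.
\end{lem}

\begin{proof}
Identify $\mu_p$ with $\F_p$ by means of $\zeta$. By Kummer theory, $H^1=H^1(U,\F_p)$ is the module of vectors with sum zero in $\F_p^{\mathcal I}$. Let $\omega\in H^1$ be the class of $f_1\cdots f_m/f_0^m$. Whether or not $p$ divides $m$, we have $H^1/\F_p\omega\cong D$. The ring $H^*(U,\F_p)$ is generated by $H^1$ \cite[Chapter 5]{OT}.

Let $\LL$ be the natural $O$-form of $\LL_k$. Then $\LL/\lambda=\F_p$. The sheaf $\LL/\lambda^2$ is an extension of $\F_p$ by $\F_p$ whose class is a nonzero multiple of $\omega$. Since $H^{n+1}(U,\LL)=0$, we have
$$H^n(U,\LL)/\lambda=H^n(U,\F_p).$$
The connecting map $H^{n-1}(U,\F_p)\to H^n(U,\LL)$ takes values in the torsion submodule. Its reduction modulo $\lambda$ is, up to a unit, the cup product with $\omega$.

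Let $T$ be the quotient of $H^n(U,\LL)$ by its torsion. We have obtained an equivariant surjection
$$\Lambda^nD=\Lambda^nH^1/(\omega\wedge\Lambda^{n-1}H^1)\longrightarrow T/\lambda T.$$
Both sides have dimension $N$, so it is an isomorphism.
\end{proof}

For $0<j<p$ put $a_j=\lceil mj/p\rceil-1$, and regard $j$ as an element of $(\Z/p)^*$. We have $a_{-j}=d-a_j$ and $a_1<d/2$.

\begin{lem}\label{HT}
For each $t\in(\Z/p)^*$ the group $G_p$ has a cocharacter $\mu_t$ such that $c\circ\mu_t$ has weight $n$, and the weight $i$ occurs in $V_k$ with multiplicity
$$\binom{a_{tk}}i\binom{d-a_{tk}}{n-i}.$$
\end{lem}

\begin{proof}
We first compute the Hodge numbers of $V_k$ by a specialization found in \cite{Ter88}. The varieties $Y$ form a smooth family over the connected space of tuples of forms in general position. So we may assume that
$$f_i=\sum_jx_j\theta_i^{n-j}\quad(1\le i\le m)$$
with distinct $\theta_i$. Identify $\PP^n$ with the $n$th symmetric power of $\PP^1$, and let $C$ be the smooth projective curve $y^p=\prod(\theta_i-x)$. Then $X$ is the quotient of $C^n$ by $\mu_p^{n-1}\rtimes\Sy_n$. The K\"unneth formula gives
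\begin{equation}\label{curve}
V_k\cong\Lambda^nH^1(C)_k.
\end{equation}
The holomorphic forms in $H^1(C)_k$ have the basis $x^i\,dx/y^k$ with $0\le i<a_k$. Hence $h^{i,n-i}(V_k)=\binom{a_k}i\binom{d-a_k}{n-i}$.

Return to the given $X$. Embed a finitely generated field of definition of $Y$ and its group action in a finite extension of $\Q_p$, compatibly with the choice of $\zeta$. The Hodge--Tate decomposition \cite{Fal} defines a cocharacter of $G_p$ over $\mathbf C_p$ \cite{SerreHT}. It is conjugate to a cocharacter $\mu_1$ over $\bar\Q_p$, which has the stated weights.

The group $G_p$ and the character $c$ are defined over $\Q_p$. Since $[\Q_p(\zeta):\Q_p]=p-1$, the group $\Gal(\Q_p)$ permutes the $V_k$ through all of $(\Z/p)^*$. The other $\mu_t$ are Galois conjugates of $\mu_1$.
\end{proof}

These multiplicities form a hypergeometric distribution. With $a=a_{tk}$, its mean, variance and third central moment are
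\begin{equation}\label{mom}
\frac{na}d,\qquad\frac{n(d-n)\,a(d-a)}{d^2(d-1)},\qquad\frac{n(d-n)(d-2n)\,a(d-a)(d-2a)}{d^3(d-1)(d-2)}.
\end{equation}

\begin{lem}\label{arith}
\begin{enumerate}
\item[(a)] The odd functions $t\mapsto a_{tk}-d/2$, for $1\le k\le(p-1)/2$, are linearly independent.
\item[(b)] Let $m\ge32$ and $h\in(\Z/p)^*$. If $a_{hj}(d-a_{hj})=a_j(d-a_j)$ for all $j$, then $h=\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $\beta(x)=\{x\}-\frac12$ for $x\notin\Z$, and $\beta(x)=0$ for $x\in\Z$. Then $a_j-d/2=m\beta(j/p)-\beta(mj/p)$. For an odd Dirichlet character $\chi$ modulo $p$ we get
$$\sum_j\chi(j)(a_j-d/2)=(m-\bar\chi(m))B_{1,\chi}\ne0,$$
where $B_{1,\chi}$ is the generalized Bernoulli number. So the multiplicative translates of $a_j-d/2$ span the space of all odd functions.

(b) The minimum of $a_j(d-a_j)$ is attained exactly on $S=\{\pm1,\dots,\pm J\}$, where $J<p$ is the largest integer with $a_J=a_1$. We have $hS=S$. If $h\ne\pm1$, we may assume that $2\le h\le J$. From $a_J=a_1$ we get $m(J-1)<p$, and so $3J<p$. The least multiple of $h$ that exceeds $J$ lies in $hS$ and in the interval $(J,2J]$. It is therefore not in $S$, a contradiction.
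\end{proof}

\section{Proof of main results}\label{proofs}

The image of $\Gal(K(\zeta))$ in $\Sy_m$ contains $\A_m$, because $\A_m$ is perfect.

\begin{proof}[Proof of Theorem \ref{A}]
Irreducibility follows from Lemma \ref{red} and Remark \ref{known}(a).

Let $n$ be even. The Tate classes in $V(n/2)$ form a subspace stable under $\Gal(K(\zeta))$ and under $y\mapsto\zeta y$. If it is nonzero, it contains some $V_k(n/2)$. Then $G_p$ acts on $V_k$ by a character whose square is $c$, so every $\mu_t$ has the single weight $n/2$ on $V_k$. But for $tk=1$ the mean weight is $na_1/d<n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Enlarge $K$ so that it contains $\zeta$ and the Galois group is $\A_m$.

{\bf Step 1.} Let $\ell=p$. For $j=\lfloor p/3\rfloor$ we have $m/5-1\le a_j<m/3$, so $0<a_j<d/2$. Given $k$, choose $t$ with $tk=j$. By \eqref{mom}, the weights of $\mu_t$ on $V_k$ have nonzero third central moment, so they are not symmetric about their mean.

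Lemma \ref{red} and Theorem \ref{lift} now show that $H_k$ is $\SL(V_k)$ or the image of $\SL_d$ in its $n$th exterior power. The groups $H_k$ are conjugate under $\Gal(\Q_p)$, so the same alternative holds for all $k$.

{\bf Step 2.} Suppose that $H_k=\SL(V_k)$ for all $k$. We show that $G_p=\G$. In this step $1\le k\le(p-1)/2$.

If the derived group of $G_p$ is not $\prod_k\SL(V_k)$, then by Goursat's lemma for simple Lie algebras there are $k\ne k'$ such that $V_k$ is isomorphic to $V_{k'}$ or to its dual as a module for the derived group. The centre of $G_p$ acts by scalars on both spaces. So the weights of each $\mu_t$ on $V_k$ and on $V_{k'}$ have the same variance. This contradicts \eqref{mom} and Lemma \ref{arith}(b).

It remains to show that no nontrivial character $c^e\prod_k(\det V_k)^{e_k}$ of $\G$ is trivial on $G_p$. Evaluating such a relation on $\mu_t$ gives
$$e+N\sum_ke_k\,a_{tk}/d=0\quad\text{for all }t.$$
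Take the odd part in $t$. Lemma \ref{arith}(a) gives $e_k=0$ for all $k$, and then $e=0$.

{\bf Step 3.} Let $K$ be a number field and let $\ell$ be arbitrary. The Frobenius traces on $V_k=H^n_c(U,\LL_k)$ are character sums in $\Z[\zeta]$, so each $V_k$ belongs to a compatible system over $\Q(\zeta)$. We use two theorems on semisimple compatible systems over number fields. The rank of the monodromy group is independent of $\ell$ \cite{SerreR}. The formal character of the derived group of its identity component is also independent of $\ell$ \cite[Theorem 3.19 and Remark 3.22]{Hui}.

Let $H$ be that derived group for the semisimplification of $V_k$. By Step 1, $H$ has rank $u-1$, and its weights are those of the $s$th exterior power of $\SL_u$, where $(u,s)$ is $(N,1)$ or $(d,n)$. Since $2s\ne u$, the group of linear symmetries of this set of weights is $\Sy_u$.

The Weyl group of $H$ is a subgroup of $\Sy_u$ generated by reflections, that is, by transpositions. It fixes no nonzero vector in the span of the weights, so it is all of $\Sy_u$. Thus $H$ has type $A_{u-1}$, the weights form one Weyl orbit, and the representation is the $s$th exterior power up to duality. In particular $V_k$ is itself irreducible and $H=H_k$. This proves semisimplicity, and it proves (ii) when $(u,s)=(d,n)$.

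In the other case $G_\ell$ has the same rank as $G_p=\G$, so it contains a maximal torus of $\G$. It maps onto each $\PGL(V_k)$, so it contains every root subgroup. Hence $G_\ell=\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
(a) The isomorphism \eqref{curve} is Galois equivariant over a finite extension of $K$. As $d<N$, case (i) is excluded.

(b) Take $\ell=p$ and work over the strict henselization $R$ of the local ring at $v$. The hyperplanes form a relative normal crossings divisor in $\PP^n_R$ outside one closed point $z$. So the complex $\Phi$ of vanishing cycles of the tame sheaf $\jmath_!\LL_k$ is supported at $z$. By Cramer's rule there are affine coordinates near $z$ in which $\LL_k$ is \'etale locally the Kummer sheaf of
$$x_1\cdots x_n(\tau-x_1-\dots-x_n).$$
Here $\tau\in R$ has the same valuation as the exceptional minor.

We may therefore compute $\Phi$ from this model arrangement, completed by the hyperplane at infinity. On its special fibre the complement of the hyperplanes is a product with $\GL_1$. The sheaf is nontrivial on that factor, because $p\nmid n+1$, so the cohomology with compact supports vanishes. On its generic fibre the substitution $x_i\mapsto\tau x_i$ gives the arrangement with $\tau=1$, with the sheaf twisted by the Kummer character of $\tau^{n+1}$. The cohomology for $\tau=1$ is unramified, one-dimensional and concentrated in degree $n$. So $\Phi$ is one-dimensional and lies in degree $n$, and inertia acts on it by a character of order $p$.

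For the original arrangement, with special fibre $U_s$, we have an exact sequence
$$H^n_c(U_s,\LL_k)\to V_k\to\Phi\to H^{n+1}_c(U_s,\LL_k).$$
Inertia acts trivially on the outer terms. Hence some Galois element acts on $V_k$ as a nonscalar semisimple operator with an eigenspace of codimension one.

Suppose that (ii) holds. This operator normalizes $H_k$. Since $2n\ne d$, it induces an inner automorphism, and so it equals $\Lambda^n\gamma$ for a nonscalar semisimple $\gamma\in\GL_d$. Choose an eigenbasis $w_1,\dots,w_d$ of $\gamma$ in which $w_1$ and $w_2$ have different eigenvalues. For every $(n-1)$-subset $S$ of $\{3,\dots,d\}$, the vectors $w_1\wedge w_S$ and $w_2\wedge w_S$ have different eigenvalues. Every eigenspace of $\Lambda^n\gamma$ therefore has codimension at least $\binom{d-2}{n-1}>1$, a contradiction.
\end{proof}

\section{Tate classes}\label{tate}

\begin{proof}[Proof of Theorem \ref{C}]
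The summand $H^*(\PP^n)$ is spanned by algebraic classes. By the K\"unneth formula it suffices to treat the Tate classes in the tensor products $V_{k_1}\otimes\dots\otimes V_{k_r}$.

The projector of $H^*(X)$ onto $V_k$ is a linear combination of the graphs of the automorphisms $y\mapsto\zeta^iy$. It therefore gives an algebraic class $\pi_k\in V_{-k}\otimes V_k(n)$.

For $r=1$ there are no nonzero Tate classes, since by Theorem \ref{B} the group $H_k$ acts irreducibly and nontrivially on $V_k$.

For $r=2$, a nonzero Tate class in $V_{-k}\otimes V_{k'}(n)$ is a map $V_k\to V_{k'}$ that commutes with an open subgroup of $\Gal(K)$. By Theorem \ref{B} it is an isomorphism. So the character $\det V_k/\det V_{k'}$ has finite order. By compatibility the same is true for $\ell=p$. Then \eqref{mom} gives $a_{tk}=a_{tk'}$ for all $t$, and Lemma \ref{arith}(a) gives $k=k'$. By Schur's lemma the class is a multiple of $\pi_k$. This proves the conjecture for $X$ and $X\times X$.

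Finally, suppose that $G_\ell=\G$ and let $r$ be arbitrary. Every Tate class is fixed by the connected group
$$\ker c=\prod_{k=1}^{(p-1)/2}\GL(V_k).$$
By the first fundamental theorem of invariant theory for general linear groups, the invariants of this group in $V_{k_1}\otimes\dots\otimes V_{k_r}$ are spanned by products of the classes $\pi_k$, placed in pairs of tensor factors. These products are algebraic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, I}, Duke Math. J. {\bf161} (2012).

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Math. {\bf163}, Springer, 1996.

\bibitem{Fal} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. {\bf1} (1988).

\bibitem{FT} W. Feit and J. Tits, \emph{Projective representations of minimum degree of group extensions}, Canad. J. Math. {\bf30} (1978).

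\bibitem{Hui} C. Y. Hui, \emph{Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. {\bf20} (2013).

\bibitem{MP} D. Maulik and B. Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. {\bf161} (2012).

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{Peel} M. H. Peel, \emph{Hook representations of the symmetric groups}, Glasgow Math. J. {\bf12} (1971).

\bibitem{SerreHT} J.-P. Serre, \emph{Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate}, Ast\'erisque {\bf65} (1979).

\bibitem{SerreR} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, \OE uvres IV, Springer, 2000.

\bibitem{SXZ} M. Sheng, J. Xu and K. Zuo, \emph{The monodromy groups of Dolgachev's CY moduli spaces are Zariski dense}, Adv. Math. {\bf272} (2015).

\bibitem{Ter85} T. Terasoma, \emph{Complete intersections with middle Picard number $1$ defined over $\Q$}, Math. Z. {\bf189} (1985).

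\bibitem{Ter88} T. Terasoma, \emph{Complete intersections of hypersurfaces: the Fermat case and the quadric case}, Japan. J. Math. {\bf14} (1988).

\bibitem{W1} A. Wagner, \emph{The faithful linear representations of least degree of $S_n$ and $A_n$ over a field of odd characteristic}, Math. Z. {\bf154} (1977).

\bibitem{W2} A. Wagner, \emph{An observation on the degrees of projective representations of the symmetric and alternating group over an arbitrary field}, Arch. Math. {\bf29} (1977).

\bibitem{Xu} J. Xu, \emph{Zariski density of monodromy groups via a Picard--Lefschetz type formula}, Int. Math. Res. Not. (2018).

\bibitem{XZ} J. Xue and Yu. G. Zarhin, \emph{Hodge groups of certain superelliptic Jacobians}, Math. Res. Lett. {\bf17} (2010).

\bibitem{Z1} Yu. G. Zarhin, \emph{Cyclic covers of the projective line, their jacobians and endomorphisms}, J. Reine Angew. Math. {\bf544} (2002).

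\bibitem{Z2} Yu. G. Zarhin, \emph{Very simple $2$-adic representations and hyperelliptic jacobians}, Mosc. Math. J. {\bf2} (2002).

\end{thebibliography}
\end{document}
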